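\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\eps\varepsilon
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\sinr}{\mathit{sinr}}
\newcommand{\tsinr}{\widetilde{\mathit{sinr}}}
\newcommand{\nrg}{\mathit{nrg}}
\newcommand{\tnrg}{\widetilde{\mathit{nrg}}}

\title{Resolving Dynamic SINR Queries with Range Trees Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the SINR model, a receiver hears a transmitter when its signal exceeds,
by a prescribed factor, the noise plus the sum of the competing signals.
An approximate SINR query asks for the one transmitter that a given receiver
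may hear, and for its signal-to-interference-plus-noise ratio up to a factor
$1\pm\eps$. Aronov, Bar-On, and Katz showed that, in the plane, a structure
of near-linear size supports such queries along with insertions and
deletions of transmitters. Their query time is polylogarithmic for uniform
power and roughly $\sqrt n$ for non-uniform power; Aronov and Katz later
made it polylogarithmic in both cases.

We give a short proof of these results, with a single deterministic
structure that attains the uniform-power bounds for arbitrary powers. It is
made of balanced binary trees, and needs no nearest-neighbor structure,
halfplane range counting, or random sampling.
\end{abstract}

\section{Introduction}

The \emph{Signal to Interference plus Noise Ratio (SINR) model} describes
reception when several transmitters share a frequency. Let $S$ be a set of
$n\ge2$ transmitters, which are distinct points in the plane, and let
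$p(t)>0$ be the power of $t\in S$. The \emph{strength} of $t$ at a receiver
$q\notin S$ is $\nrg(t,q)=p(t)/|qt|^\alpha$, and $q$ \emph{hears} $t$ when
\[
  \sinr(q,t):=\frac{\nrg(t,q)}{\sum_{t'\in S\setminus\{t\}}\nrg(t',q)+N}
  \ \ge\ \beta .
\]
Here $\alpha\ge1$, $\beta>1$, and the noise $N\ge0$ are constants. A
transmitter with $\sinr(q,t)>1$ is strictly stronger at $q$ than every other
one, so at most one is heard. For $0<\eps\le1$, an \emph{approximate SINR
query} with $q$ asks for the only transmitter $s$ that $q$ may hear, and for
the value of $\sinr(q,s)$ up to a factor $1\pm\eps$.

Static structures for approximate reception queries go back to Avin et
al.~\cite{Avin} for \emph{uniform power}, where all $p(t)$ are equal, and to
Kantor et al.~\cite{Kantor} for \emph{non-uniform power}; batched queries are
treated in~\cite{AK18}. Aronov, Bar-On, and Katz~\cite{ABK} were the first to
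allow insertions and deletions; their bounds appear in Table~\ref{tab}. They
begin a query by searching for the two strongest transmitters. The second
one fixes a scale, and the transmitters are then counted in
$O(\eps^{-1}\log n)$ classes of nearly equal strength below that scale. For
uniform power, the first step relies on Chan's dynamic nearest-neighbor
structure~\cite{Chan}, and thus on shallow cuttings. For non-uniform power,
strength depends on both position and power, and the two steps call for
random sampling and halfplane range searching, each costing about $\sqrt n$.
Aronov and Katz~\cite{AK22} reduced the non-uniform query time to
$O(\polylog n)$. To do so they developed two further dynamic structures, one
for approximate multiplicatively weighted nearest neighbors and one for
approximate halfplane range counting.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
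\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Power} & \textbf{Preprocessing, space} & \textbf{Query} &
\textbf{Update}\\ \hline
Uniform \cite{ABK} & $O(\eps^{-1/2}n\log^2n)$ & $O(\eps^{-3/2}\log^4n)$ &
$O(\eps^{-1/2}\log^3n)$\\ \hline
Non-uniform \cite{ABK} & $O(\eps^{-1/2}n\polylog n)$ &
$O(\eps^{-3/2}\sqrt n\polylog n)$ & $O(\eps^{-1/2}\polylog n)$\\ \hline
Non-uniform \cite{AK22} & near-linear & $O(\polylog n)$ &
$O(\polylog n)$\\ \hline
Both, Theorem~\ref{th:dynamic} & $O(\eps^{-1/2}n\log^2n)$ &
$O(\eps^{-3/2}\log^4n)$ & $O(\eps^{-1/2}\log^3n)$\\ \hline
\end{tabular}
\caption{Dynamic structures for approximate SINR queries. Update times are
amortized. The query in the second row is randomized, and the third row
suppresses the dependence on $\eps$.}
\label{tab}
\end{table}

We classify the transmitters by position only. Range trees split $S$ into a
few precomputed subsets, in each of which $|qt|$ is nearly a sum $a+b$ of two
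nonnegative numbers, with $a$ depending only on $t$ and $b$ only on $q$.
After rounding the ratio of the smaller number to the larger, the strength
of $t$ becomes a multiple of either $p(t)$ or $p(t)/a^\alpha$. Neither weight
involves $q$, so sums and maxima of both can be stored in advance. One search
then yields both the candidate transmitter and the interference.

Several ingredients are borrowed. The use of $O(\eps^{-1/2})$ wedges, with a
range tree for each, comes from~\cite{ABK}; range trees were applied to
approximate nearest neighbors earlier by Kapoor and Smid~\cite{KS}.
Cabello~\cite{Cabello} studied sums of terms $1/(a+b)$ over the subsets of a
range tree, and evaluated them exactly, in batches, by algebraic means. Our
two weights are analogous to the leading coefficients of the multipole and
local expansions of Greengard and Rokhlin~\cite{GR}, and the rounding is
akin to the bucketing of polynomially decaying sums by Cohen and
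Strauss~\cite{CS}. Updates are handled by standard rebuilding
techniques~\cite{BS,Overmars}.

\paragraph*{Our results and organization}
Let $s^*$ be a strongest transmitter at $q$. Our query algorithm returns a
transmitter $s$ and a number $\tsinr(q)$ such that
\begin{gather}
  \sinr(q,t)\le1\quad\text{for all } t\in S\setminus\{s\},\label{eq:sole}\\
  (1-\eps)\,\sinr(q,s^*)\le\tsinr(q)\le\sinr(q,s)\le\sinr(q,s^*).
  \label{eq:value}
\end{gather}
By~\eqref{eq:sole}, $s$ is the only transmitter that $q$ may hear, for every
threshold $\beta>1$. By~\eqref{eq:value}, $\tsinr(q)$ approximates both
$\sinr(q,s)$ and $\sinr(q,s^*)$, however small they are.

Section~\ref{sec:static} describes the structure for a fixed set of
transmitters, and Section~\ref{sec:dynamic} adds updates. The outcome,
Theorem~\ref{th:dynamic}, gives the bounds of both the uniform-power and the
non-uniform-power theorem of~\cite{ABK} (Theorems~2.9 and~4.4 there), and
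those for few powers or a bounded range of powers (Theorems~3.1 and~3.6). On
the way we obtain their static result (Theorem~6.2). The only outside result
used in the proofs is the textbook two-dimensional range tree. As
in~\cite{ABK}, operations on real numbers, including powers and the
computation of evenly spaced directions, take constant time.

\section{Arbitrary power in a static setting}
\label{sec:static}

Set
\[
  k=\lceil 6\alpha/\eps\rceil,\qquad l=\lceil\pi\sqrt k\,\rceil,\qquad
  \gamma=(1+1/k)^{2\alpha}.
\]
Then $k=O(1/\eps)$ and $4\le l=O(\eps^{-1/2})$. Also $\gamma\le e^{\eps/3}$,
so $\gamma<2$ and $\gamma^{-3}\ge1-\eps$. Given a receiver $q$, we write
$\nrg(t)$ for $\nrg(t,q)$.

\subsection{Summaries}

For a real function $w$ on a set $G$, the \emph{$w$-summary} of $G$ consists
of the sum $\sum_{t\in G}w(t)$ and a list of the two pairs $(t,w(t))$ with
the largest $w(t)$. Ties are broken arbitrarily, and all pairs are listed if
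$|G|<2$. In constant time we can \emph{merge} the summaries of two disjoint
sets into a summary of their union, or \emph{scale} a $w$-summary into a
$\lambda w$-summary for a given $\lambda>0$.

\begin{lemma}\label{lem:summary}
Suppose that a function $\tnrg$ satisfies
\begin{equation}\label{eq:estimate}
  \nrg(t)\le\tnrg(t)\le\gamma\,\nrg(t)\qquad\text{for all } t\in S .
\end{equation}
From the $\tnrg$-summary of $S$, one can compute in constant time an answer
satisfying \eqref{eq:sole} and~\eqref{eq:value}.
\end{lemma}

\begin{proof}
Compute the true strengths of the two listed transmitters, and let $s$ be
the stronger one. Return $s$ and
\[
  \tsinr(q)=\frac{\nrg(s)}{\bigl(\sum_{t\in S}\tnrg(t)\bigr)-\tnrg(s)+N}.
\]
If $t$ is not listed and $t'$ is, then
$\nrg(t)\le\tnrg(t)\le\tnrg(t')\le\gamma\,\nrg(t')$. As $\gamma<2$, an
unlisted transmitter is thus no stronger than the two listed ones together.
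The listed transmitter other than $s$ is no stronger than $s$. This
proves~\eqref{eq:sole}, and also shows that
$\nrg(s)\le\nrg(s^*)\le\gamma\,\nrg(s)$.

If $s\ne s^*$, passing from $\sinr(q,s^*)$ to $\sinr(q,s)$ exchanges the
numerator $\nrg(s^*)$ with the term $\nrg(s)$ of the denominator. The
numerator shrinks and the denominator grows, each by a factor between $1$
and $\gamma$. Hence, whether or not $s=s^*$,
\[
  \gamma^{-2}\sinr(q,s^*)\le\sinr(q,s)\le\sinr(q,s^*).
\]
Summing~\eqref{eq:estimate} over $t\ne s$ gives
$\gamma^{-1}\sinr(q,s)\le\tsinr(q)\le\sinr(q,s)$. Since
$\gamma^{-3}\ge1-\eps$, we obtain~\eqref{eq:value}.
\end{proof}

\subsection{Wedges and intervals}

We need two approximations. The first makes the distance linear. Let $v_i$
be the unit vector at angle $2\pi i/l$. The $l$ \emph{wedges}
\[
  \{xv_i+yv_{i+1} : x>0,\ y\ge0\},\qquad i=0,\dots,l-1,
\]
partition the plane minus the origin. For a wedge $W$, let $h(z)=h_W(z)$ be
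the inner product of $z$ with the unit vector that bisects $W$. If
$t\in q+W$, then $t-q$ makes an angle of at most $\pi/l$ with this vector.
Since $\cos\frac\pi l\ge1-\frac{\pi^2}{2l^2}\ge1-\frac1{2k}\ge\frac k{k+1}$,
we have
\begin{equation}\label{eq:wedge}
  0<h(t)-h(q)\le|qt|\le(1+1/k)\bigl(h(t)-h(q)\bigr)
  \qquad\text{for all } t\in q+W .
\end{equation}

The second approximation replaces a sum by a multiple of its larger term.

\begin{observation}\label{obs:round}
Let $b>0$. For $j=0,\dots,k-1$, put $c_j=1+j/k$ and
\[
  I_j=\Bigl[\frac{jb}k,\frac{(j+1)b}k\Bigr),\qquad
  J_j=\Bigl[\frac{kb}{j+1},\frac{kb}j\Bigr),
\]
where $kb/0=\infty$. These $2k$ intervals partition $[0,\infty)$. Given
$a\ge0$, let $r=c_jb$ if $a\in I_j$, and $r=c_ja$ if $a\in J_j$. Then
$r\le a+b\le(1+1/k)\,r$.
\end{observation}

\begin{proof}
The intervals $I_j$ partition $[0,b)$, and the intervals $J_j$ partition
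$[b,\infty)$. For $a\in I_j\cup J_j$ we have $r=c_j\max(a,b)$, and
$\min(a,b)/\max(a,b)$ lies between $j/k$ and $(j+1)/k$. So
$(a+b)/\max(a,b)$ lies between $c_j$ and $c_j+1/k\le(1+1/k)c_j$.
\end{proof}

We use range trees in the following form. The canonical subsets are the sets
of points below the nodes of the second-level trees. (Throughout, logarithms
are taken to be at least~$1$.)

\begin{fact}[{Range trees \cite[Chapter~5]{book}}]\label{fact:range}
Given $m$ points in the plane, possibly with repeated coordinates, one can
construct in $O(m\log^2m)$ time a search structure and an explicit family of
nonempty \emph{canonical subsets}, with each point in $O(\log^2m)$ of them.
For any quadrant $\{x>x_0,\ y\ge y_0\}$, the structure finds in $O(\log^2m)$
time a collection of $O(\log^2m)$ canonical subsets that partition the
points in the quadrant.
\end{fact}

For each wedge $W$ we build a range tree on $S$, using coordinates with
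respect to the basis $v_i,v_{i+1}$ that defines $W$. In these coordinates
every translate $q+W$ is a quadrant. For a canonical subset $P$ of this tree
and for $t\in P$, define
\[
  h_P=\min_{z\in P}h(z),\qquad a_P(t)=h(t)-h_P\ge0,\qquad
  w_P(t)=p(t)/a_P(t)^\alpha ,
\]
with $w_P(t)=0$ if $a_P(t)=0$. None of these depends on the receiver.

\subsubsection{Query algorithm}

Given $q$, query each of the $l$ range trees with its quadrant $q+W$. The
$O(l\log^2n)$ canonical subsets so obtained partition $S$. Consider one of
them, $P\subseteq q+W$, and put $b=h_P-h(q)$. Applying~\eqref{eq:wedge} to a
point of $P$ that attains $h_P$ shows that $b>0$. Moreover,
\[
  h(t)-h(q)=a_P(t)+b\qquad\text{for all } t\in P .
\]
Split $P$ into $2k$ \emph{groups} according to the interval of
Observation~\ref{obs:round} that contains $a_P(t)$. Let $r$ be the number
that the observation assigns to $a=a_P(t)$, and define
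\begin{equation}\label{eq:def}
  \tnrg(t)=\frac{p(t)}{r^\alpha}=
  \begin{cases}
    (c_jb)^{-\alpha}\cdot p(t) & \text{if } a_P(t)\in I_j,\\[2pt]
    c_j^{-\alpha}\cdot w_P(t)  & \text{if } a_P(t)\in J_j .
  \end{cases}
\end{equation}
(In the second case $a_P(t)\ge b>0$.) The observation and~\eqref{eq:wedge}
give $r\le|qt|\le(1+1/k)^2r$, so $\tnrg$ satisfies~\eqref{eq:estimate}.

On each group, $\tnrg$ is a fixed multiple of $p$ or of $w_P$. We therefore
retrieve the $p$-summary or the $w_P$-summary of each group, scale it as
in~\eqref{eq:def}, and merge all the results. This produces the
$\tnrg$-summary of $S$, and Lemma~\ref{lem:summary} yields the answer.

\subsubsection{Implementation}

Store each canonical subset $P$ in the leaves of a balanced binary search
tree $T_P$, sorted by $a_P$. Every node holds the $p$-summary and the
$w_P$-summary of the transmitters below it. A group corresponds to an
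interval of keys, so it is the disjoint union of $O(\log n)$ subtrees of
$T_P$, and its summary is obtained in $O(\log n)$ time. There are
$O(kl\log^2n)$ groups, so a query takes $O(kl\log^3n)$ time.

To build the trees for a wedge, sort $S$ by $h$ and, in this order, append
each transmitter to the lists of the canonical subsets that contain it. Each
list is then sorted by $a_P$, and $T_P$ is built bottom-up in $O(|P|)$ time.
Over all wedges, the time and space are $O(ln\log^2n)$. We have proved the
following.

\begin{theorem}\label{th:static}
For $n$ transmitters of arbitrary powers, there is a deterministic structure,
built in $O(\eps^{-1/2}n\log^2n)$ time and space, that answers an approximate
SINR query, with guarantees \eqref{eq:sole} and~\eqref{eq:value}, in
$O(\eps^{-3/2}\log^3n)$ worst-case time.
\end{theorem}

\section{Arbitrary power in a dynamic setting}
\label{sec:dynamic}

Since summaries can be merged, the logarithmic method with periodic
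rebuilding~\cite{BS,Overmars} applies; here are the details. We keep the
transmitters in $O(\log n)$ disjoint \emph{blocks}, each with its own copy of
the structure of Section~\ref{sec:static}. Blocks may contain deleted
transmitters, which are \emph{marked} and left out of all summaries. A
balanced search tree on $S$ leads from each current transmitter to its
leaves in the trees~$T_P$.

\subparagraph*{Deletions}
Mark the transmitter, empty the summaries at its $O(l\log^2n)$ leaves, and
recompute those of their ancestors. This takes $O(l\log^3n)$ time. The range
trees, the numbers $h_P$, the keys, and the weights all stay as they are.

\subparagraph*{Insertions and rebuilding}
Work in phases. A phase starts by discarding the marked transmitters and
building one block on the $n_0$ current ones. It lasts for
$\lceil n_0/2\rceil$ updates, so throughout the phase $n=\Theta(n_0)$ and the
blocks have total size $O(n)$. The transmitters inserted during the phase are
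kept in additional blocks whose sizes, counting marked members, are distinct
powers of two. An insertion creates an additional block of size one. Then,
as long as two additional blocks have the same size, we replace them by a
block built on their union, retaining the marks.

An inserted transmitter takes part in $O(\log n)$ such constructions during
its phase, and each costs $O(l\log^2n)$ per member. The rebuilding that
follows a phase costs $O(l\log^2n)$ per update of that phase. The amortized
update time is therefore $O(l\log^3n)$.

\subparagraph*{Query algorithm}
In each block, compute the $\tnrg$-summary as in Section~\ref{sec:static}.
Every reported canonical subset lies in $q+W$, marked members included, so
$b>0$ still holds, and so does~\eqref{eq:estimate} for every unmarked
transmitter. (A marked point located at $q$ lies in no $q+W$ and plays no
role.) Merge the $O(\log n)$ resulting summaries and apply
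Lemma~\ref{lem:summary}. The total time is $O(kl\log^4n)$, which completes
the proof of the main theorem.

\begin{theorem}\label{th:dynamic}
For $n$ transmitters of arbitrary powers, there is a deterministic structure,
built in $O(\eps^{-1/2}n\log^2n)$ time and space, that answers an approximate
SINR query, with guarantees \eqref{eq:sole} and~\eqref{eq:value}, in
$O(\eps^{-3/2}\log^4n)$ worst-case time. It supports insertions and
deletions in $O(\eps^{-1/2}\log^3n)$ amortized time, within the same space
bound.
\end{theorem}

\begin{remark}
By~\eqref{eq:sole}, the reported transmitter $s$ can differ from $s^*$ only
when $\sinr(q,s^*)\le1$, in which case nothing is heard at $q$ for any
$\beta>1$. The non-uniform algorithms of~\cite{ABK} likewise need not
identify $s^*$ when nothing is heard (see Sections~3.2, 4.2, and~6 there).
Their uniform-power algorithm does name the nearest transmitter even then,
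since it starts with a query to Chan's structure~\cite{Chan}. That structure
finds exact Euclidean nearest neighbors in the plane in $O(\log^2n)$ time,
with $O(n\log n)$ preprocessing, $O(\log^2n)$ amortized insertion, and
$O(\log^4n)$ amortized deletion time. If this extra output is wanted, one can
keep Chan's structure beside ours and report $s^*$ with the same value
$\tsinr(q)$, which is valid by~\eqref{eq:value}. The only change in the
bounds is an additive $O(\log^4n)$ per deletion. The uniform-power structure
of~\cite{ABK} incurs this term as well, although its stated bound omits it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABK}
B.~Aronov, G.~Bar-On, and M.~J. Katz, \emph{Resolving SINR queries in a
dynamic setting}, SIAM J. Comput., 49 (2020); preliminary version in ICALP
2018. Numbering refers to the full version, arXiv:1804.10654.

\bibitem{AK18}
B.~Aronov and M.~J. Katz, \emph{Batched point location in SINR diagrams via
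algebraic tools}, ACM Trans. Algorithms, 14 (2018), pp.~41:1--41:29.

\bibitem{AK22}
B.~Aronov and M.~J. Katz, \emph{Dynamic approximate multiplicatively-weighted
nearest neighbors}, in Proc. SWAT 2022, LIPIcs 227, pp.~11:1--11:14.

\bibitem{Avin}
C.~Avin, Y.~Emek, E.~Kantor, Z.~Lotker, D.~Peleg, and L.~Roditty, \emph{SINR
diagrams: Convexity and its applications in wireless networks}, J. ACM, 59
(2012), pp.~18:1--18:34.

\bibitem{BS}
J.~L. Bentley and J.~B. Saxe, \emph{Decomposable searching problems I:
Static-to-dynamic transformation}, J. Algorithms, 1 (1980), pp.~301--358.

\bibitem{Cabello}
S.~Cabello, \emph{Computing the inverse geodesic length in planar graphs and
graphs of bounded treewidth}, arXiv:1908.01317, 2019.

\bibitem{Chan}
T.~M. Chan, \emph{Dynamic geometric data structures via shallow cuttings}, in
Proc. SoCG 2019, pp.~24:1--24:13; arXiv:1903.08387.

\bibitem{CS}
E.~Cohen and M.~Strauss, \emph{Maintaining time-decaying stream aggregates},
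in Proc. PODS 2003.

\bibitem{book}
M.~de~Berg, O.~Cheong, M.~van Kreveld, and M.~H. Overmars,
\emph{Computational Geometry: Algorithms and Applications}, 3rd ed.,
Springer, 2008.

\bibitem{GR}
L.~Greengard and V.~Rokhlin, \emph{A fast algorithm for particle
simulations}, J. Comput. Phys., 73 (1987), pp.~325--348.

\bibitem{Kantor}
E.~Kantor, Z.~Lotker, M.~Parter, and D.~Peleg, \emph{The topology of wireless
communication}, in Proc. STOC 2011, pp.~383--392.

\bibitem{KS}
S.~Kapoor and M.~Smid, \emph{New techniques for exact and approximate dynamic
closest-point problems}, SIAM J. Comput., 25 (1996), pp.~775--796.

\bibitem{Overmars}
M.~H. Overmars, \emph{The Design of Dynamic Data Structures}, Lecture Notes
in Computer Science 156, Springer, 1983.

\end{thebibliography}

\end{document}
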